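\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand\hit{\triangleright}
\newcommand\inv{^{-1}}
\newcommand\ot{\otimes}
\newcommand\id{\operatorname{id}}
\newcommand\ptr{\operatorname{ptr}}
\newcommand\Vect{\operatorname{Vec}}
\newcommand\CC{\mathbb C}
\newcommand\FF{\mathbb F}
\newcommand\ZZ{\mathbb Z}
\newcommand\C{\mathcal C}
\newcommand\CTR{\mathcal Z}

\begin{document}
\title[The Borromean tensor and a commutator]{The Borromean tensor as the trace of a commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For odd primes $p\mid q-1$, the nonabelian group $G$ of order $pq$ gives rise to $p$ modular categories $\CTR(\Vect_G^\omega)$, which in general cannot be told apart by their modular data. Kulkarni, Mignard and Schauenburg proved that the $T$-matrix and the invariant $B$ of the colored Borromean rings together separate them. We give a short proof of this theorem. The Borromean braid is the commutator of two double braidings. For the relevant colors, one of these is diagonal and the other permutes its diagonal blocks, so the trace can be read off without evaluating an associator.
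\end{abstract}
\maketitle

\section{Introduction}

A modular category is not determined by its $S$- and $T$-matrices. The first counterexamples, due to Mignard and Schauenburg \cite{MS17}, come from the nonabelian group of order $pq$, where $p\mid q-1$ are odd primes: its $p$ twisted Drinfeld doubles are pairwise inequivalent, but have only three sets of modular data between them. Kulkarni, Mignard and Schauenburg \cite[Theorem~6.3]{KMS18} then showed that all $p$ categories are separated by the $T$-matrix together with the Borromean tensor $B$, the invariant of the Borromean rings colored by three simple objects.

Their proof begins with a formula for $B$ in an arbitrary twisted double. It is found by following a tensor through the six crossings of the Borromean braid, and it involves six values of the three-cocycle, further values of the associated two-cocycles, conjugated projective characters, and commutator conditions on the summation indices. The formula is then specialized in stages, and the cocycles turn out to disappear from the entries that are needed.

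The purpose of this note is to show that this calculation can be skipped. The Borromean braid equals $\sigma_2^{-2}\sigma_1^{-2}\sigma_2^2\sigma_1^2$. For the colors in question, $\sigma_1^2$ acts by a scalar on each summand of an obvious direct sum decomposition, and $\sigma_2^2$ permutes the summands. The commutator therefore acts by quotients of these scalars, whatever the matrix coefficients of $\sigma_2^2$ may be. Since the cocycle enters only through those coefficients, it never has to be evaluated.

From \cite{KMS18} we keep the choice of the entries of $B$, and the idea of comparing two sums of roots of unity through the squares of their exponents. That step also becomes shorter: counting exponents with multiplicity, we need neither factor them nor prove them distinct. The trivial cocycle requires no separate treatment. We do not recover the general formula of \cite{KMS18}, and we use no result of that paper. The relation between the Borromean rings and commutators is classical \cite{Mil54}; it is used to study braiding statistics in, for example, \cite{CYR18}.

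Other invariants have been tested on the same examples. For the group of order $55$, the Whitehead link was treated in \cite{BDG18}, and many small knots and links, among them the Borromean rings, were treated by computer in \cite{DT18}. Surgeries on the figure-eight knot distinguish infinitely many of the examples, but not all \cite{She26}. Delaney, Kim and Plavnik \cite{DKP21} explain by zesting how the link invariants depend on the cocycle, using the work of \cite{KMS18} as an input. For a different family of twisted doubles, Luo and Tian \cite{LT26} show that the Borromean rings detect a difference that no link with at most two components can see.

Section~\ref{sec:prelim} recalls the standard description of $\CTR(\Vect_G^\omega)$. We find the twists in Section~\ref{sec:T} and the required entries of $B$ in Section~\ref{sec:B}. The theorem is proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

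The facts in this section are standard; see \cite{DPR90,Maj98,CGR00} for twisted doubles and \cite{EGNO15} for braided categories.

Let $G$ be a finite group, write $f\hit g=fgf\inv$, and let $\omega\colon G^3\to\CC^\times$ be a normalized three-cocycle. The category $\Vect_G^\omega$ consists of the finite-dimensional $G$-graded vector spaces. Its associator $X\ot(Y\ot Z)\to(X\ot Y)\ot Z$ multiplies a tensor of three homogeneous vectors by the value of $\omega$ on their degrees. We write $|v|$ for the degree of a homogeneous vector $v$.

An object of the modular category $\CTR(\Vect_G^\omega)$ is a graded space $X$ with linear maps $f\hit{}\colon X_g\to X_{f\hit g}$ for $f,g\in G$, such that $1\hit v=v$ and $f\hit(f'\hit v)=\alpha_{|v|}(f,f')\,(ff')\hit v$, where
\begin{equation}\label{eq:alpha}
  \alpha_g(f,f')=\frac{\omega(f,f',g)\,\omega((ff')\hit g,f,f')}{\omega(f,f'\hit g,f')}.
\end{equation}
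The degrees of a simple object form one conjugacy class. Sending $X$ to $X_g$ identifies the simples supported on the class of $g$ with the irreducible $\alpha_g$-projective representations of the centralizer $C_G(g)$. The twist $T_X$ of a simple $X$, which is its entry in the $T$-matrix, is given by
\begin{equation}\label{eq:twist}
  |v|\hit v=T_X\,v\qquad\text{for all homogeneous }v\in X.
\end{equation}
The braiding is $\sigma(v\ot w)=(|v|\hit w)\ot v$, so that
\begin{equation}\label{eq:double}
  \sigma^2(v\ot w)=\bigl((|v|\hit|w|)\hit v\bigr)\ot\bigl(|v|\hit w\bigr).
\end{equation}
The pivotal trace $\ptr$ is the ordinary trace of linear maps.

Braids on three strands act on triple products $(X\ot Y)\ot Z$, permuting the factors. The generator $\sigma_1$ acts as $\sigma\ot\id$, and $\sigma_2$ acts as $\id\ot\sigma$ with an associator on either side. These maps satisfy the braid relation. We use the same symbol for a braid and for the map it induces.

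\section{The $T$-matrix for groups of order $pq$}\label{sec:T}

From now on $p$ and $q$ are odd primes with $p\mid q-1$. Let $H=\langle n\rangle$ be the subgroup of order $p$ in $\FF_q^\times$, and put
\[
  G=\langle a,b\mid a^q=b^p=1,\ bab\inv=a^n\rangle,\qquad A=\langle a\rangle .
\]
An element $1\neq g\in A$ has conjugacy class $\{g^x\mid x\in H\}$ and centralizer $A$. For $0<k<p$, the element $b^k$ has conjugacy class $Ab^k$ and centralizer $\langle b\rangle$. Together with $\{1\}$, these are all the classes.

Let $\zeta=\exp(2\pi\sqrt{-1}/p)$. As in \cite{KMS18}, the categories to be compared are $\C_u=\CTR(\Vect_G^{\omega^u})$ for $u\in\ZZ/p\ZZ$, where $\omega$ is inflated from $G/A$:
\[
  \omega(Ab^k,Ab^i,Ab^j)=\zeta^{k\lfloor (i+j)/p\rfloor}\qquad(0\le i,j,k<p).
\]
(The opposite convention for the associator would replace $u$ by $-u$, which does not affect the theorem.) Since $G/A$ is abelian and $\omega$ is symmetric in its last two arguments, two factors cancel in \eqref{eq:alpha}. Thus in $\C_u$ we have
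\begin{equation}\label{eq:alphapq}
  \alpha_g(f,f')=\omega(g,f,f')^u .
\end{equation}

\begin{Lem}\label{lem:T}
Every simple object $X$ of $\C_u$ is of one of three types:
\begin{enumerate}
\item $X=X_1$ and $T_X=1$.
\item $X=\bigoplus_{x\in H}X_{g^x}$ for some $1\ne g\in A$, with one-dimensional summands. Here $T_X^q=1$, and $g^x$ acts on $X_{g^y}$ by $T_X^{x/y}$.
\item $X$ has dimension $q$ and is supported on $Ab^k$ for some $0<k<p$. Here $T_X^p=\zeta^{uk^2}$.
\end{enumerate}
Twists different from $1$ occur both in type two and in type three with $k=1$.
\end{Lem}

\begin{proof}
We go through the conjugacy classes, the class $\{1\}$ being clear.

For $1\neq g\in A$ we have $\alpha_g=1$, so $X_g$ is an arbitrary one-dimensional representation of $A$, and $T_X$ is an arbitrary $q$-th root of unity. In the same way each $X_{g^y}$ is an ordinary representation of $A$. On it $g^y$ acts by $T_X$, by \eqref{eq:twist}, so $g^x=(g^y)^{x/y}$ acts by $T_X^{x/y}$.

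By \eqref{eq:alphapq}, an $\alpha_{b^k}$-projective representation of $\langle b\rangle$ amounts to an operator $\lambda$ with $\lambda^p=\zeta^{uk}$, where $b^j$ acts as $\lambda^j$ for $0\le j<p$. The irreducible ones are one-dimensional, with $\lambda$ any of the $p$-th roots of $\zeta^{uk}$. Hence $\dim X=|Ab^k|=q$ and $T_X=\lambda^k$.
\end{proof}

\section{The Borromean tensor}\label{sec:B}

\begin{Def}[{\cite[Definition~4.1]{KMS18}}]
For simple objects $X,Y,Z$, the entry $B_{X,Y,Z}$ of the Borromean tensor is $\ptr\bigl((\sigma_2\inv\sigma_1)^3\bigr)$, taken on $(X\ot Y)\ot Z$.
\end{Def}

The braid relation can be written as $\sigma_1\sigma_2\inv=\sigma_2\inv\sigma_1\inv\sigma_2\sigma_1$, and also as $\sigma_2\sigma_1\sigma_2\inv=\sigma_1\inv\sigma_2\sigma_1$. Using the first form, and then the square of the second, we get
\begin{equation}\label{eq:commutator}
\begin{aligned}
  (\sigma_2\inv\sigma_1)^3
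  &=\sigma_2\inv(\sigma_1\sigma_2\inv)\sigma_1\sigma_2\inv\sigma_1\\
  &=\sigma_2^{-2}\sigma_1\inv(\sigma_2\sigma_1^2\sigma_2\inv)\sigma_1
   =\sigma_2^{-2}\sigma_1^{-2}\sigma_2^2\sigma_1^2 .
\end{aligned}
\end{equation}

\begin{Prop}\label{prop:B}
Let $U\in\C_u$ be a simple of type two with twist $\theta$, let $W\in\C_u$ be a simple of type three supported on $Ab^k$, and put $t=n^k$. Then
\[
  B_{U,U,W}=pq\sum_{h\in H}\theta^{e_t(h)},\qquad e_t(h):=(1-t)h+(1-t\inv)h\inv\in\FF_q .
\]
\end{Prop}

\begin{proof}
Write $U=\bigoplus_{x\in H}U_{g^x}$. Then $(U\ot U)\ot W$ is the direct sum of the $q$-dimensional subspaces
\[
  E_{x,y}=(U_{g^x}\ot U_{g^y})\ot W\qquad(x,y\in H).
\]
As $A$ is abelian, \eqref{eq:double} and Lemma~\ref{lem:T}(2) show that
\[
  \sigma_1^2\ \text{ acts on }E_{x,y}\text{ by the scalar }\ \theta^{y/x+x/y}.
\]
For $v\in U_{g^y}$ and homogeneous $w\in W$, the element $|v|\hit|w|$ lies in $Ab^k$, so it conjugates $g^y$ to $g^{ty}$. Hence $\sigma^2(v\ot w)\in U_{g^{ty}}\ot W$ by \eqref{eq:double}. Associators only rescale tensors of homogeneous vectors, so
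\[
  \sigma_2^2\ \text{ maps }E_{x,y}\text{ into }E_{x,ty}.
\]
It follows that $\sigma_2^{-2}\sigma_1^{-2}\sigma_2^2\sigma_1^2$ acts on $E_{x,y}$ by the scalar
\[
  \theta^{y/x+x/y}\,\theta^{-ty/x-x/(ty)}=\theta^{e_t(y/x)} .
\]
By \eqref{eq:commutator}, $B_{U,U,W}$ is $q$ times the sum of these scalars. Each $h\in H$ equals $y/x$ for exactly $p$ pairs $(x,y)$.
\end{proof}

Up to a change of the summation index, this is the expression obtained in \cite[Lemma~6.2]{KMS18}.

\section{Distinguishing the twisted doubles}\label{sec:main}

As in the original statement, the map $\kappa$ below is not required to be bijective.

\begin{Thm}[{\cite[Theorem~6.3]{KMS18}}]\label{thm:main}
Let $p,q$ be odd primes with $p\mid q-1$, and let $u,u'\in\ZZ/p\ZZ$. Suppose that a map $\kappa$ from the simples of $\C_u$ to the simples of $\C_{u'}$ satisfies
\[
  T_{\kappa(X)}=T_X\qquad\text{and}\qquad B_{\kappa(X),\kappa(Y),\kappa(Z)}=B_{X,Y,Z}
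\]
for all simples $X,Y,Z$. Then $u=u'$. Thus $(T,B)$ is a complete invariant for the $p$ categories $\C_u$.
\end{Thm}

\begin{proof}
By Lemma~\ref{lem:T}, we can choose in $\C_u$ a simple $U$ of type two and a simple $W$ supported on $Ab$, both with nontrivial twist. Then $\theta=T_U$ has order $q$, while $T_W$ has order $p$ or $p^2$. Since $\kappa$ preserves twists, the same lemma shows that $\kappa(U)$ is of type two with twist $\theta$, and that $\kappa(W)$ is of type three, supported on some $Ab^k$. Comparing $T_W^p$ with $T_{\kappa(W)}^p$ gives
\[
  u=u'k^2\quad\text{in }\ZZ/p\ZZ .
\]
It remains to show that $k\equiv\pm1\pmod p$.

Put $t=n^k$. Since $\kappa$ preserves $B_{U,U,W}$, Proposition~\ref{prop:B} gives
\[
  \sum_{h\in H}\theta^{e_n(h)}=\sum_{h\in H}\theta^{e_t(h)} .
\]
In a rational linear relation among $1,\theta,\dots,\theta^{q-1}$ all coefficients are equal, because the $q$-th cyclotomic polynomial is irreducible. Our two sums have the same number of terms, so every exponent in $\FF_q$ occurs equally often on both sides. In particular, the squares of the exponents have the same sum.

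The elements of $H$ add up to zero, and the maps $h\mapsto h^{\pm2}$ permute them because $p$ is odd. So only the cross terms survive in
\[
  \sum_{h\in H}e_t(h)^2=2p(1-t)(1-t\inv)=2p(2-t-t\inv),
\]
and likewise with $n$ in place of $t$. As $2p\neq0$ in $\FF_q$, we obtain $t+t\inv=n+n\inv$, that is, $(t-n)(t-n\inv)=0$. Hence $n^k=n^{\pm1}$, and $k\equiv\pm1\pmod p$.
\end{proof}

\begin{Rem}
Removing one crossing from \eqref{eq:commutator} leaves the braid
\[
  \sigma_2\inv\sigma_1\sigma_2\inv\sigma_1\sigma_2\inv=(\sigma_2^{-2}\sigma_1^{-2}\sigma_2^2)\,\sigma_1,
\]
whose closure is a Whitehead link. In the setting of Proposition~\ref{prop:B}, the map $\sigma_1$ exchanges $E_{x,y}$ with $E_{y,x}$ and acts on $E_{x,x}$ by $\theta$. The trace of this braid is therefore $pq\,\theta^{1-t-t\inv}$, which determines $t+t\inv$ when $\theta\ne1$. So Theorem~\ref{thm:main} also holds, for all $p$ and $q$, with this Whitehead invariant in place of $B$. For the group of order $55$, the fact that the Whitehead link serves this purpose is due to \cite{BDG18}.
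\end{Rem}

\begin{thebibliography}{EGNO15}

\bibitem[BDG$^+$18]{BDG18}
P.~Bonderson, C.~Delaney, C.~Galindo, E.~C. Rowell, A.~Tran, and Z.~Wang.
\newblock On invariants of modular categories beyond modular data.
\newblock arXiv:1805.05736, 2018.

\bibitem[CGR00]{CGR00}
A.~Coste, T.~Gannon, and P.~Ruelle.
\newblock Finite group modular data.
\newblock {\em Nuclear Phys. B}, 581(3):679--717, 2000.

\bibitem[CYR18]{CYR18}
A.~P.~O. Chan, P.~Ye, and S.~Ryu.
\newblock Braiding with Borromean rings in $(3+1)$-dimensional spacetime.
\newblock {\em Phys. Rev. Lett.}, 121:061601, 2018. arXiv:1703.01926.

\bibitem[DKP21]{DKP21}
C.~Delaney, S.~Kim, and J.~Plavnik.
\newblock Zesting produces modular isotopes and explains their topological invariants.
\newblock arXiv:2107.11374, 2021.

\bibitem[DPR90]{DPR90}
R.~Dijkgraaf, V.~Pasquier, and P.~Roche.
\newblock Quasi Hopf algebras, group cohomology and orbifold models.
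\newblock {\em Nuclear Phys. B Proc. Suppl.}, 18B:60--72, 1990.

\bibitem[DT18]{DT18}
C.~Delaney and A.~Tran.
\newblock A systematic search of knot and link invariants beyond modular data.
\newblock arXiv:1806.02843, 2018.

\bibitem[EGNO15]{EGNO15}
P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik.
\newblock {\em Tensor categories}, volume 205 of {\em Mathematical Surveys and Monographs}.
\newblock American Mathematical Society, Providence, RI, 2015.

\bibitem[KMS18]{KMS18}
A.~Kulkarni, M.~Mignard, and P.~Schauenburg.
\newblock A topological invariant for modular fusion categories.
\newblock arXiv:1806.03158, 2018.

\bibitem[LT26]{LT26}
R.~Luo and J.~Tian.
\newblock Inequivalent modular tensor categories with identical $S$, $T$ and $W$.
\newblock arXiv:2609.33231, 2026.

\bibitem[Maj98]{Maj98}
S.~Majid.
\newblock Quantum double for quasi-Hopf algebras.
\newblock {\em Lett. Math. Phys.}, 45:1--9, 1998.

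\bibitem[Mil54]{Mil54}
J.~Milnor.
\newblock Link groups.
\newblock {\em Ann. of Math. (2)}, 59:177--195, 1954.

\bibitem[MS17]{MS17}
M.~Mignard and P.~Schauenburg.
\newblock Modular categories are not determined by their modular data.
\newblock arXiv:1708.02796, 2017.

\bibitem[She26]{She26}
Y.~Sheffer.
\newblock Universal entanglement probes of topological order and locally-achiral manifolds.
\newblock arXiv:2606.18361, 2026.

\end{thebibliography}
\end{document}
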